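\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ider}{Ider}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\fDer}{\mathit{Der}}
\newcommand{\fIder}{\mathit{Ider}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\pp}{\mathfrak{p}}

\newtheoremstyle{ital}{\medskipamount}{\medskipamount}{\itshape}{}%
  {\scshape}{.}{ }{(#2) #1}
\newtheoremstyle{upr}{\medskipamount}{\medskipamount}{\normalfont}{}%
  {\scshape}{.}{ }{(#2) #1}
\theoremstyle{ital}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{upr}
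\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{On the local nature of $m$-integrability: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a finitely presented algebra over a commutative ring $k$, and let
$m\geq 1$ be an integer. Narv\'aez Macarro proved that the $m$-integrability of a
$k$-derivation of $A$, in the sense of Hasse--Schmidt, can be checked at the prime
ideals, and that $m$-integrable derivations form a quasi-coherent sheaf. We obtain
this theorem, in full generality, from one identity of rings: the colimit of
$A[t]/(t^{m+1})$ under the substitutions $t\mapsto ut$, with $u$ in a multiplicative
set $T$, is $A\oplus (T^{-1}A)t\oplus\cdots\oplus (T^{-1}A)t^m$. Neither lifting to a
polynomial ring nor logarithmic derivations are needed. We also shorten the
justification of his test for the $m$-integrability of all derivations and, as a
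complement, extend the local criterion to $m=\infty$ over excellent base rings.
\end{abstract}

\section*{Introduction}

The flow of a vector field $\delta$ on a complex manifold acts on functions through
the series $e^{t\delta}$. This series is a ring homomorphism which begins with
$\Id+t\delta$, and these two properties make sense over any base. Given a commutative
ring $k$ and a commutative $k$-algebra $A$, one therefore calls a $k$-derivation
$\delta$ of $A$ \emph{$m$-integrable} when some $k$-algebra map
$A\to A[t]/(t^{m+1})$ begins with $\Id+t\delta$. Such maps are the Hasse--Schmidt
derivations of length $m$ (see \cite{HS}, and \cite{Brown,Mat} for integrability).
The $m$-integrable derivations form a submodule $\Ider_k(A;m)$ of $\Der_k(A)$, which
can be proper when $A$ is not smooth and $k$ does not contain $\mathbb{Q}$.
\medskip

This note gives short proofs of the two main results of Narv\'aez Macarro's
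paper \cite{Nar}.
\smallskip

\noindent (I) For $A$ finitely presented over $k$ and $m$ finite, $\delta$ is
$m$-integrable exactly when all its localizations $\delta_\pp$ are. The modules
$\Ider_k(A;m)$ glue to a quasi-coherent sheaf, with the expected stalks, for any
morphism of schemes locally of finite presentation (Theorem \ref{th:local} and
Corollary \ref{cor:sheaf}).
\smallskip

\noindent (II) The equality $\Ider_k(A;m)=\Der_k(A)$ can be decided by extending
integrals one degree at a time, without ever revising a choice
(Theorem \ref{th:test} and section \ref{sec:algo}).
\medskip

Our main concern is (I). The proof in \cite[(1.3.4)--(1.3.6), \S 2.3]{Nar} writes
$A=R/I$ with $R$ a polynomial ring. It lifts a Hasse--Schmidt derivation of $T^{-1}A$
to a logarithmic one of a localization of $R$, rescales $t$ so that the lift is defined
on $R$, rescales again so that it preserves $I$, and returns to the quotient. The
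localization theorem for ordinary derivations is a further input. The shortest
version known to us, given by Miyamoto over an algebraically closed field
\cite[Lemma 2.4, Theorem 2.5]{Miy1}, goes through the same steps.

Here we apply all the rescalings at once, and to the target ring. With $B=T^{-1}A$,
one sees coefficient by coefficient that
\[
\varinjlim\,\bigl(A[t]/(t^{m+1}),\ t\mapsto ut\ \ (u\in T)\bigr)
\;=\;A\oplus Bt\oplus\cdots\oplus Bt^m .
\]
The sections of the right-hand side over $A$ are precisely the Hasse--Schmidt
derivations of $B$. So these are the colimit of the Hasse--Schmidt derivations of
$A$, and (I) follows by looking at the coefficient of $t$. The lifting lemma and
the logarithmic derivations disappear, and the localization of $\Der_k(A)$ becomes
the case $m=1$ of the conclusion. No derivation has to be constructed by hand. Finite
presentation enters only through its usual description by filtered colimits, whose
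proof we recall.

The use of $t\mapsto ut$ in this problem is due to Narv\'aez Macarro. The colimit
above, for $A[t]$ in place of its truncation, is a known device of algebraic
$K$-theory, associated with Vorst's version \cite{Vorst} of Quillen's patching theorem
\cite{Qui}. Our contribution to (I) is the observation that it computes the
Hasse--Schmidt derivations of $B$. For (II) we keep the elimination method of
\cite[\S 2.4]{Nar}, but a single induction covers both parities. As in
\cite[Definition 2.1]{Miy2}, the substitution $t\mapsto t^j$ is used up to the largest
length for which it is defined.
\medskip

Section 1 contains the definitions and the elementary facts that we use. Section 2
proves (I) and (II), independently of each other. Section 3 is not needed for
either. It shows that finite generation would not suffice in (I), and proves (I) for
$m=\infty$ when $k$ is excellent, using Artin approximation. Over an algebraically
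closed field of positive characteristic, the latter localization result is due to
Miyamoto \cite[Corollary 1.3]{Miy2}, who derives it from the stronger theorem that
$\Ider_k(A;m)=\Ider_k(A;\infty)$ for large $m$.

\section{Notations and preliminaries}

\subsection{Notations}

\noindent -) Rings are commutative, $k$ is any ring and $A$ is a $k$-algebra.
\smallskip

\noindent -) $A_m=A[t]/(t^{m+1})$ for an integer $m\geq 1$, and $A_\infty=A[[t]]$.
These rings are augmented to $A$ by $t\mapsto 0$. Lengths are finite unless otherwise
stated.
\smallskip

\noindent -) For $a\in A$, $\sigma_a:A_m\to A_m$ is the substitution $t\mapsto at$.
\smallskip

\noindent -) For a $k$-algebra $R$ with an augmentation $R\to A$, $\Sect(R)$ is the
set of $k$-algebra maps $A\to R$ whose composite with the augmentation is $\Id_A$.

\subsection{Hasse--Schmidt derivations}

\begin{definition}
A Hasse--Schmidt derivation of $A$ over $k$ of length $m\leq\infty$ is an element
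$D=\Id+D_1t+D_2t^2+\cdots$ of $\HS_k(A;m):=\Sect(A_m)$. It is called an $m$-integral
of the derivation $D_1$ and of each truncation of $D$, and these are then said to be
$m$-integrable. We put $\Ider_k(A;m)=\{D_1\mid D\in\HS_k(A;m)\}$.
\end{definition}

The multiplicativity of $D$ amounts to the rules
\begin{equation}\label{eq:leibniz}
D_j(ab)=\sum_{r+s=j}D_r(a)D_s(b)\qquad (a,b\in A),
\end{equation}
so $\HS_k(A;1)$ is identified with $\Der_k(A)$. Each $D$ extends to an automorphism
of $A_m$ fixing $t$. Composition makes $\HS_k(A;m)$ a group, with
$(D\circ E)_j=\sum_{r+s=j}D_rE_s$, and truncations are homomorphisms. Since
$(D\circ E)_1=D_1+E_1$ and $(\sigma_aD)_1=aD_1$, the set $\Ider_k(A;m)$ is an
$A$-submodule of $\Der_k(A)$.

\subsection{Filtered colimits}

We view a multiplicative set $T\subset A$ as a category, with an arrow $u:s\to us$
for all $s,u\in T$. It is filtered: $s$ and $s'$ both map to $ss'$, and two arrows
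$s\to s'$ become equal when followed by $s:s'\to ss'$. For an $A$-module $M$, the
definition of fractions reads
\begin{equation}\label{eq:fractions}
T^{-1}M=\varinjlim_{T}\,(M,\ x\mapsto ux),
\end{equation}
where $x$ at stage $s$ represents $x/s$. The next lemma is standard
(cf.\ \cite[Tag 00QO]{Stacks}).

\begin{lemma}\label{lem:fp}
If $A$ is finitely presented over $k$, then
$\varinjlim\Sect(R_i)=\Sect(\varinjlim R_i)$ for every filtered system of
$k$-algebras augmented to $A$.
\end{lemma}

\begin{proof}
A $k$-algebra map $A\to R$ is a solution in $R$ of finitely many equations in finitely
many unknowns. Finitely many elements of a filtered colimit come from one stage, and
finitely many equalities in the colimit hold at some later stage. Hence
$\varinjlim\Hom(A,R_i)=\Hom(A,\varinjlim R_i)$. This bijection does not change the
composite with the augmentation.
\end{proof}

\section{Integrability}

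\subsection{Integrability and localization}\label{sec:local}

We write $\widetilde\delta$ for the extension of a derivation $\delta$ to a ring of
fractions, and $\delta_\pp$ when this ring is $A_\pp$.

\begin{proposition}\label{prop:local}
Let $A$ be finitely presented over $k$, let $T\subset A$ be a multiplicative set and
put $B=T^{-1}A$. Then $\delta/s\mapsto\widetilde\delta/s$ is an isomorphism
$T^{-1}\Der_k(A)\to\Der_k(B)$, and it carries $T^{-1}\Ider_k(A;m)$ onto
$\Ider_k(B;m)$ for every integer $m\geq 1$.
\end{proposition}

\begin{proof}
Consider the ring $C=A\times_BB_m=A\oplus Bt\oplus\cdots\oplus Bt^m$, augmented to
$A$. The maps $A_m\to C$, $t\mapsto t/s$, for $s\in T$, give an isomorphism
\[
\varinjlim_{T}\,(A_m,\sigma_u)=C .
\]
Indeed, they are the identity in degree $0$. In degree $i\geq 1$, every fraction has
the form $a/s^i$, and $a/s^i=0$ if and only if $u^ia=0$ for some $u\in T$.

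An element of $\Sect(C)$ is a $k$-algebra map $A\to B_m$ lifting $A\to B$. As $t$ is
nilpotent, such a map sends $T$ to units, and so extends uniquely to $B$. Thus
$\Sect(C)=\HS_k(B;m)$, and Lemma \ref{lem:fp} gives
\[
\varinjlim_{T}\,\bigl(\HS_k(A;m),\sigma_u\bigr)=\HS_k(B;m).
\]
Here $D$ at stage $s$ goes to an element with first component $\widetilde{D_1}/s$.
For $m=1$ this is the first assertion, by \eqref{eq:fractions}. Taking first
components for general $m$ gives the second.
\end{proof}

\begin{theorem}\label{th:local}
{\upshape(\cite[(2.3.6)]{Nar})}
For a finitely presented $k$-algebra $A$, an integer $m\geq 1$ and
$\delta\in\Der_k(A)$, these conditions are equivalent:
\begin{enumerate}
\item[(a)] $\delta$ is $m$-integrable.
\item[(b)] $\delta_\pp$ is $m$-integrable for every prime ideal $\pp$ of $A$.
\item[(c)] $\delta_\pp$ is $m$-integrable for every maximal ideal $\pp$ of $A$.
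\end{enumerate}
\end{theorem}

\begin{proof}
Put $Q=\Der_k(A)/\Ider_k(A;m)$. By Proposition \ref{prop:local}, $\delta_\pp$ is
$m$-integrable if and only if the class of $\delta$ vanishes in $Q_\pp$. An element of
a module is zero if and only if it vanishes at all prime, or at all maximal, ideals.
\end{proof}

Let $f:X\to S$ be a morphism of schemes. We denote by $\fIder_S(\OO_X;m)$ the
subsheaf of $\fDer_S(\OO_X)$ whose sections induce, at each point $p$ of their
domain, an element of $\Ider_{\OO_{S,f(p)}}(\OO_{X,p};m)$.

\begin{corollary}\label{cor:sheaf}
{\upshape(\cite[(2.3.7)]{Nar})}
If $f$ is locally of finite presentation, then $\fIder_S(\OO_X;m)$ is quasi-coherent,
and it is coherent when $S$ is locally noetherian. For affine open sets
$U=\Spec A\subset X$ and $\Spec k\subset S$ with $f(U)\subset\Spec k$, and for
$p\in X$, one has
\begin{align*}
\Gamma(U,\fIder_S(\OO_X;m))&=\Ider_k(A;m),\\
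\fIder_S(\OO_X;m)_p&=\Ider_{\OO_{S,f(p)}}(\OO_{X,p};m).
\end{align*}
\end{corollary}

\begin{proof}
For $p\in U$, the ring $\OO_{S,f(p)}$ is a localization of $k$, so $\OO_{X,p}$ has the
same Hasse--Schmidt derivations over both. By Theorem \ref{th:local}, the sections of
our sheaf on $\Spec A[1/g]$, $g\in A$, are therefore $\Ider_k(A[1/g];m)$. By
Proposition \ref{prop:local}, its restriction to $U$ is the sheaf associated with
$\Ider_k(A;m)$, and its stalks are as stated. Evaluation on $d$ generators of $A$
embeds $\Ider_k(A;m)$ in $A^d$, which gives coherence when $k$ is noetherian.
\end{proof}

This completes the proof of (I).

\subsection{Extending integrals by one degree}

In this section $A$ is any $k$-algebra, $n\geq 1$ is an integer, and $\tau$ is the
truncation from length $n+1$ to length $n$. Following \cite{Nar}, put
$\rho(n)=(n+1)/2$ for odd $n$ and $\rho(n)=\lfloor (n+1)/3\rfloor$ for even $n$. Note
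that $1\leq\rho(n)\leq n$.

\begin{theorem}\label{th:test}
{\upshape(\cite[(2.4.3)]{Nar})}
Suppose that $\Ider_k(A;\rho(n))=\Der_k(A)$. Then every $D\in\HS_k(A;n)$ with $D_1=0$
is $(n+1)$-integrable.
\end{theorem}

\begin{proof}
Let $M=\{0\}$ if $n$ is odd and $M=\{0,2,4,\dots\}$ if $n$ is even. Then $M$ is closed
under addition and $n+1\notin M$. If $j\notin M$ and $D_i=0$ for all $i<j$ outside
$M$, the terms of \eqref{eq:leibniz} with $0<r<j$ vanish. The rule in degree $j$ then
says only that $D_j$ is a derivation. In particular, if $D_i=0$ for all $i\leq n$
outside $M$, we can extend $D$ by $D_{n+1}=0$.

Otherwise, let $j\notin M$ be minimal with $D_j\neq 0$, so that $D_j$ is a derivation.
We have $j\geq 2$, and $j\geq 3$ if $n$ is even. Hence $j(\rho(n)+1)\geq n+2$, and
$t\mapsto t^j$ defines a map $A_{\rho(n)}\to A_{n+1}$. It turns a $\rho(n)$-integral of
$-D_j$ into an element $F=\Id-D_jt^j+\cdots$ of $\HS_k(A;n+1)$. Now $D\circ\tau F$
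agrees with $D$ below degree $j$, vanishes in degree $j$, and is $(n+1)$-integrable if
and only if $D$ is. After at most $n$ such replacements we are in the first case.
\end{proof}

\begin{corollary}\label{cor:test}
{\upshape(\cite[(2.4.5)]{Nar})}
Under the same hypothesis, if a derivation $\delta$ is $(n+1)$-integrable, then so is
each of its $n$-integrals.
\end{corollary}

\begin{proof}
If $D$ is an $n$-integral and $E$ an $(n+1)$-integral of $\delta$, apply the theorem
to $D\circ(\tau E)^{-1}$.
\end{proof}

\subsection{The algorithm}\label{sec:algo}

Let $A=k[x_1,\dots,x_d]/(f_1,\dots,f_p)$ and $D\in\HS_k(A;n)$. Put
$y_i=\sum_{j=0}^nD_j(x_i)t^j\in A_{n+1}$, so that $f_l(y)=c_lt^{n+1}$ with $c_l\in A$.
By Taylor's formula, the $(n+1)$-integrals of $D$ are the maps
$x_i\mapsto y_i+z_it^{n+1}$ where $z\in A^d$ satisfies
\begin{equation}\label{eq:linear}
\sum_{i=1}^d\frac{\partial f_l}{\partial x_i}\,z_i=-c_l\qquad(l=1,\dots,p).
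\end{equation}
The homogeneous system describes $\Der_k(A)$. The procedure of \cite[\S 2.5]{Nar} can
thus be run inside $A$.

Start with generators of $\Der_k(A)$, regarded as $1$-integrals. Given an
$n$-integral of each generator, with $n<m$, try to solve \eqref{eq:linear} for each of
them. If all the systems are solvable, their solutions give $(n+1)$-integrals, and
reaching length $m$ proves $\Ider_k(A;m)=\Der_k(A)$. If one system has no solution,
the equality is false. Indeed, all derivations are $n$-integrable at this stage, so
Corollary \ref{cor:test} shows that the generator concerned is not
$(n+1)$-integrable. The procedure is effective whenever linear systems over $A$ can be
solved effectively, including the computation of finitely many generators for the
homogeneous solutions. This proves (II).

\section{Examples, complements and questions}

\subsection{An algebra of finite type in characteristic $2$}

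\begin{example}
Theorem \ref{th:local} can fail for a finitely generated algebra. Let $k$ be the ring
of eventually constant sequences in $\FF_2$, let $e_i\in k$ be the sequence whose only
non-zero entry is the $i$th, and let $c_i\in\FF_2$ be the class of $i$. The derivation
$\partial/\partial x$ induces a derivation $\delta$ of
\[
A=k[x,y]\big/\bigl(e_i(y-c_ix^2)\ :\ i\geq 1\bigr).
\]
For a prime $\mathfrak q\subset k$ we have $k_{\mathfrak q}=\FF_2$, and at most one
$e_i$ is non-zero there. So $A\otimes_kk_{\mathfrak q}$ is the polynomial ring
$\FF_2[x,y]$ or $\FF_2[x]$, where the translation $x\mapsto x+t$ integrates $\delta$.
Hence every $\delta_\pp$ is $m$-integrable for all $m$.

A $2$-integral of $\delta$ would send $x^2$ to $x^2+t^2$ and $y$ to $y+bt^2$ for some
$b\in A$, forcing $e_i(b-c_i)=0$ for all $i$. Setting $x=y=0$ would put the sequence
$(c_i)$ in $k$, which is false.
\end{example}

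\subsection{Infinite length over an excellent ring}

We use the following form of Artin approximation, a consequence of Popescu's theorem
\cite{Pop}. It is \cite[Tag 0AH5]{Stacks}, with the henselization written as a
filtered colimit of \'etale algebras.
\smallskip

\emph{Let $R$ be an excellent ring, $J\subset R$ an ideal, $\widehat R$ the $J$-adic
completion and $N\geq 1$. Every solution in $\widehat R$ of a finite system of
polynomial equations over $R$ is congruent modulo $J^N\widehat R$ to the image, under
the canonical map $R'\to\widehat R$, of a solution in some \'etale $R$-algebra $R'$
with $R'/JR'=R/J$.}
\smallskip

We combine it with the classical argument for Eisenstein's theorem on the
denominators of algebraic power series. Any $D\in\HS_k(A;\infty)$ extends uniquely to
$\widetilde D\in\HS_k(T^{-1}A;\infty)$, since a series with invertible constant term is
invertible.

\begin{proposition}\label{prop:infinite}
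Let $A$ be finitely generated over an excellent ring $k$, let $B=T^{-1}A$, and let
$E\in\HS_k(B;\infty)$. For every integer $q\geq 1$ there are $D\in\HS_k(A;\infty)$ and
$v\in T$ such that $\widetilde D\equiv\sigma_vE\pmod{t^{q+1}}$.
\end{proposition}

\begin{proof}
Write $A=k[x_1,\dots,x_d]/(f_1,\dots,f_p)$. Apply approximation to $R=B[t]$, $J=(t)$
and the solution $(E(x_i))$ of $f=0$. We get a finitely generated $B[t]$-algebra $R'$
with $R'/tR'=B$, a map $R'\to B[[t]]$, and $y_1,\dots,y_d\in tR'$ such that $f(x+y)=0$
and the image of $x_i+y_i$ is congruent to $E(x_i)$ modulo $t^{q+1}$.

Since $R'=B+tR'$, we can complete these elements to generators $y_1,\dots,y_e\in tR'$
of $R'$ over $B[t]$. Then $y_i=t\,g_i(t,y_1,\dots,y_e)$ for polynomials $g_i$ over $B$.
Let $\overline A$ be the image of $A$ in $B$, and choose $s\in T$ such that all the
$sg_i$ have coefficients in $\overline A$. The images $y_i(t)\in tB[[t]]$ satisfy
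\[
y_i(st)=t\cdot(sg_i)\bigl(st,y_1(st),\dots,y_e(st)\bigr).
\]
By induction on the degree, all coefficients of the $y_i(st)$ lie in $\overline A$.

For $i\leq d$, lift $y_i(st)$ to $z_i(t)\in tA[[t]]$. Each $f_l(x+z(t))$ has constant
term zero and coefficients in $\ker(A\to B)$. As $A$ is noetherian, some $u\in T$
annihilates this kernel, and so $f_l(x+z(ut))=0$. Take $D(x_i)=x_i+z_i(ut)$ and $v=su$.
The required congruence holds on the $x_i$, hence on $B$.
\end{proof}

\begin{corollary}\label{cor:infinite}
Proposition \ref{prop:local} and Theorem \ref{th:local} hold for $m=\infty$ when $k$
is excellent, for instance a field or $\mathbb{Z}$. So does Corollary \ref{cor:sheaf}
when $S$ is excellent.
\end{corollary}

\begin{proof}
The isomorphism $T^{-1}\Der_k(A)\to\Der_k(B)$ sends $T^{-1}\Ider_k(A;\infty)$ into
$\Ider_k(B;\infty)$, and onto it by Proposition \ref{prop:infinite} with $q=1$. The
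other two proofs in section \ref{sec:local} apply unchanged.
\end{proof}

For excellent $k$, Proposition \ref{prop:infinite} is the surjectivity asked about in
\cite[(3.6.2)]{Nar}, where it is noted to imply the localization conjecture of Traves
\cite{Tra}.

\begin{question}
Is Corollary \ref{cor:infinite} true over every noetherian ring $k$? Apart from the
approximation step, its proof uses only that $k$ is noetherian.
\end{question}

\end{document}
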